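\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\sig}{\sigma}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\cut}[1]{\xrightarrow{\,#1\,}}

\title{Whirly groups without concentration of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
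Concentration of measure forces every ergodic action of a L\'evy group to
be whirly, and Glasner and Weiss asked for a converse. We show that a
group can have this property with no concentration of measure at all.
(i) There is a weakly mixing automorphism $T$ of a Lebesgue space such
that every ergodic action of $\La(T)=\cls\{T^n:n\in\Z\}$ is whirly,
while every L\'evy family of probability measures on $\La(T)$ is
asymptotic to point masses.
(ii) Every abelian Polish group without concentration is a closed
subgroup of a whirly monothetic Polish group without concentration,
and the embedding can be made to preserve unitary representability.
The source of whirliness in these groups is the Markov type inequality
on graphs of large girth.
\end{abstract}
\maketitle

Glasner, Tsirelson and Weiss \cite{GTW} discovered that a L\'evy group
has no nontrivial measure preserving action by point transformations.
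Glasner and Weiss \cite{GW} deduced that all its ergodic boolean actions
are whirly. In Problem 2 of \cite{GW} they asked whether a closed subgroup
of $\Aut(X,\mu)$ which acts whirlily on $X$ has to be L\'evy, and singled
out the groups $\La(T)$ generated by one transformation. Pestov \cite{P}
answered the first question negatively with groups such as $L^0(\mu,\R)$,
which have no compact subgroups to carry Haar measures. H\"oll and
Schneider \cite{HS} then found non-amenable examples, such as unitary
groups of II$_1$ factors. These answers leave the original explanation
standing. The groups in question carry nontrivial L\'evy families, and
Pestov's proof consists in extending the concentration argument of
\cite{GTW} to them.

Here we show that the explanation itself can fail, already for $\La(T)$.
Section one collects the definitions and states the results. In Section
two the absence of concentration is reformulated in terms of cuts, and
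Section three constructs cuts in groups of chains on a graph. Section four
introduces a finitely generated abelian group and proves the inequality
responsible for whirliness. Section five shows that a quotient of this
group has no concentration and has enough positive definite functions. In
Section six these groups are assembled into a Polish group, and the last
section produces $T$.

\section{Introduction}

A \emph{boolean action} of a Polish group $G$ is a continuous homomorphism
into the group $\Aut(X,\mu)$ of a standard probability space. We write
$\tau_g$ for the corresponding operators on functions. The action is
\emph{whirly} if, for all sets $Y,Y'$ of positive measure, there are $g$
arbitrarily close to the identity with $\mu(gY\cap Y')>0$. A function
$f\in L^\infty(\mu)$ is \emph{$G$-continuous} if
$\|\tau_gf-f\|_\infty\to0$ as $g$ tends to the identity. We rely on the
following criterion.

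\begin{thm}[\cite{GTW}, \cite{GW}]\label{criterion}
For a boolean action the following are equivalent: it is whirly; it has no
nontrivial factor which can be realized by a Borel action on points; all
its $G$-continuous functions are constant.
\end{thm}

The \emph{group} $G$ is called \emph{whirly} if all its ergodic boolean
actions are whirly. Fix a compatible right invariant metric $d\le1$ on $G$
and let $Y_\ep$ denote the $\ep$-neighborhood of a set $Y$. A sequence
$(\nu_i)$ of Borel probability measures on $G$ is a \emph{L\'evy family}
if $\liminf\nu_i(Y^i)>0$ implies $\nu_i(Y^i_\ep)\to1$, for all Borel sets
$Y^i$ and all $\ep>0$. L\'evy nets are defined in the same way. The group
is a \emph{L\'evy group} \cite{GM} if the Haar measures of some increasing
sequence of compact subgroups with dense union form a L\'evy family. The
general form of the theorem of \cite{GTW} is due to Pestov; see also
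\cite{PS}, \cite{SS}.

\begin{thm}[{\cite[Theorem 5.7]{P}}]\label{pestov}
Suppose $G$ carries a L\'evy net $(\nu_i)$ such that, for every $g\in G$,
the Monge--Kantorovich distance between $g\nu_i$ and $\nu_i$ tends to
zero. Then $G$ is amenable and whirly.
\end{thm}

Point masses form a L\'evy family on any group. We shall be concerned with
groups which have essentially no others.

\begin{defn}
A L\'evy family $(\nu_i)$ is \emph{trivial} if
$\sup_g\nu_i(\{g\}_\ep)\to1$ for every $\ep>0$. A separable metrizable
group has \emph{no concentration} if every L\'evy family on it is trivial.
\end{defn}

No invariance is required of the measures in this definition, and the
choice of $d$ is immaterial. Countable discrete groups, compact metrizable
groups and $\R^n$ have no concentration. A group has no concentration iff
a given dense subgroup has none: moving the mass of $\nu_i$ a distance at
most $1/i$ affects neither the L\'evy property nor triviality.

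\begin{thm}\label{main}
There is a weakly mixing $T\in\Aut(X,\mu)$ such that the group $G=\La(T)$
has the following properties.
\begin{enumerate}
\item $G$ is whirly and extremely amenable.
\item $G$ is the closure of an increasing union of finite subgroups.
\item $G$ has no concentration.
\end{enumerate}
\end{thm}

In particular both parts of Problem 2 of \cite{GW} have a negative answer
even when \emph{all} ergodic actions are assumed whirly and compact
subgroups are dense. The converse of Theorem \ref{pestov} fails as well.
Indeed, along a trivial L\'evy family the Monge--Kantorovich distance
between $\nu_i$ and its translate by $g$ tends to the distance from $g$ to
the identity; and, for a fixed $g$, a net as in Theorem \ref{pestov} can
be replaced by a sequence. For the same reason every continuous
homomorphism from a L\'evy group into $G$ is trivial.

Theorem \ref{main} will be derived from an embedding theorem. A group is
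\emph{unitarily representable} if it is isomorphic to a topological
subgroup of the unitary group of a Hilbert space, with the strong operator
topology.

\begin{thm}\label{embed}
Every abelian Polish group $H$ is a closed subgroup of a monothetic Polish
group $G$ such that:
\begin{enumerate}
\item the torsion subgroup of $G$ is dense;
\item $G$ is whirly and extremely amenable;
\item if $H$ is unitarily representable, so is $G$;
\item if $H$ has no concentration, neither has $G$.
\end{enumerate}
\end{thm}

Extremely amenable groups which have a dense union of compact subgroups
but are not L\'evy were found by Farah and Solecki \cite{FS}; for a recent
example see \cite{CSUY}. Those results concern Haar measures on compact
subgroups and fixed points. The point here is to exclude all L\'evy
families while retaining the stronger property of whirliness, inside
$\Aut(X,\mu)$.

The proof exploits a difference between $L^\infty$ and $L^2$. If a real
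function moves by at most $\ep$ in $L^\infty$ along paths of length $r$ in
a graph, it is uniformly close to one which moves by $\ep/r$ along each
edge. By Ball's Markov type inequality \cite{Ba}, it then moves only by
$O(\ep)$ along a typical random walk of length $r^2$. When the girth is
large such a walk is comparable to a geodesic of length $r^2$. Positive
definite functions are subject to no such restriction, and may decay
completely at a large constant multiple of $r$. We use long geodesics to
write a prescribed group element as a sum of three terms, each of which
hardly moves a $G$-continuous function.

Several ingredients have precedents. Markov type was applied to graphs of
large girth by Linial, Magen and Naor \cite{LMN}. Embedding such graphs
into $\ell_1$ through their homology is the idea of Arzhantseva, Guentner
and \v{S}pakula \cite{AGS} and of Ostrovskii \cite{O}. The relative
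expanders of Arzhantseva and Tessera \cite{AT}, which satisfy Poincar\'e
inequalities but contain no expanders, are a coarse analogue of our
groups, although they do not embed coarsely in Hilbert space. Dividing by
a discrete subgroup to remove representations goes back to Banaszczyk
\cite{Ban}, and adjoining roots to obtain a monothetic group is as in
Morris and Pestov \cite{MP}.

From now on all groups are abelian and written additively, except for
groups of transformations. For a set $S$ and a positive integer $R$, we
write $RS$ for the $R$-fold sumset $S+\dots+S$.

\section{Cuts}

Let $Q$ be a countable abelian group and let $W\subset Q$ be symmetric and
contain $0$. Two sets $Y,Y'$ are \emph{$W$-separated} if $Y-Y'$ misses
$W$. A \emph{$W$-cut} is a family of pairwise $W$-separated sets, called
its \emph{pieces}. Given a measure $\nu$ of total mass at most $1$, the
\emph{waste} of the cut is the mass not covered by the pieces, and a piece
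is \emph{heavy} if its mass exceeds $1/2$. There is at most one heavy
piece.

\begin{defn}
For $Z,Z'\subset Q$ we write $Z\cut{W,\eta}Z'$ if every measure of mass at
most $1$ which is carried by a translate of $Z$ admits a $W$-cut, of waste
at most $\eta$, whose heavy piece, if there is one, lies in a translate of
$Z'$.
\end{defn}

By cutting the heavy piece again, we see that $Z\cut{W,\eta}Z'$ and
$Z'\cut{W,\eta'}Z''$ imply $Z\cut{W,\eta+\eta'}Z''$.

\begin{lem}\label{equiv}
A countable metrizable abelian group $K$ has no concentration iff for
every neighborhood $V$ of $0$ and every $\eta>0$ there is a symmetric
neighborhood $W$ of $0$ with $K\cut{W,\eta}V$.
\end{lem}

\begin{proof}
Assume the condition, let $(\nu_i)$ be a L\'evy family and let
$\eta<1/10$. For large $i$ no two $W$-separated sets both have mass at
least $\eta$. Take the cut provided for $\nu_i$. If all its pieces had mass
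less than $\eta$, we could collect some of them into a set of mass in
$[\eta,2\eta)$, and the others would have total mass at least $1-3\eta$.
So some piece has mass at least $\eta$, and the others together have mass
less than $\eta$. This piece has mass greater than $1-2\eta$. It is heavy
and so lies in a translate of $V$. Hence the family is trivial.

Conversely, suppose $K$ has no concentration. There is $\beta>0$ such that
every probability measure either gives mass at least $1-\eta/2$ to a
translate of $V$, or gives mass at least $\beta$ to each of two sets
$Y_1,Y_2$ at distance at least $\beta$. For otherwise counterexamples with
$\beta=1/i$ would form a nontrivial L\'evy family. Fix an integer
$M\ge 2(1+1/\beta)/\eta$.

Given $\nu$ and a heavy set $Y$, initially $K$, apply this alternative to
the normalized restriction of $\nu$ to $Y$. In the first case discard mass
at most $\eta/2$ and stop. In the second, one of the shells
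$$
\{y\in Y: i\beta/M<d(y,Y_1)<(i+1)\beta/M\},\qquad 0\le i<M,
$$
has mass at most $1/M$. Discarding it splits $Y$ into two parts at
distance at least $\beta/M$, each of mass at least $\beta/2$. Continue with
the heavy part, if there is one. There are at most $1+1/\beta$ splittings,
so the open ball $W$ of radius $\beta/M$ has the required property.
\end{proof}

Cuts will be found by averaging.

\begin{lem}\label{average}
Suppose there is a random $W$-cut of $Z$ such that each $x\in Z$ is
uncovered with probability at most $\eta$, and any $x,x'\in Z$ with
$x-x'\notin Z'$ lie in a common piece with probability at most $\eta$. Then
$Z\cut{W,3\eta}Z'$.
\end{lem}

\begin{proof}
We may assume that $\nu$ is carried by $Z$. Let $\beta$ be the
$\nu\times\nu$ measure of the set of pairs $(x,x')$ in a common piece with
$x-x'\notin Z'$. For some outcome the waste plus $2\beta$ is at most
$3\eta$. If $Y$ is heavy, there is $z\in Y$ with
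$\nu\{x\in Y:x-z\notin Z'\}\le2\beta$. Remove these points from $Y$.
\end{proof}

\begin{lem}\label{grid}
For $0<\eta<1$ there is a positive integer $\kappa(\eta)$ with the
following property. For every finite set $I$ and every $\rho\ge1$ there is
a random partition of $\Z^I$ such that:
\begin{enumerate}
\item each closed $\ell_1$-ball of radius $\rho$ lies in a single cell
with probability at least $1-\eta$;
\item if $\|x-y\|_1>\kappa(\eta)\rho^2$, then $x$ and $y$ lie in the same
cell with probability at most $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $k$ with $(11/12)^k\le\eta$ and put $h=2k\rho/\eta$. Let
$\xi(x)=\sum_i\pm x_i$, with independent fair signs, and let $u$ be
independent and uniform on $[0,h)$. Partition $\Z^I$ by the values of $k$
independent copies of $\lfloor(\xi(x)+u)/h\rfloor$. Since $\xi$ is
$1$-Lipschitz, one copy splits a given ball with probability at most
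$2\rho/h$. This proves (1). If $\|x-y\|_1>2h^2$, then also
$\|x-y\|_2^2>2h^2$, the coordinates being integers. The fourth moment of
$\xi(x-y)$ is at most three times the square of its variance, so by the
Paley--Zygmund inequality $|\xi(x-y)|>h$ with probability at least $1/12$.
Thus (2) holds with $\kappa(\eta)=\lceil8k^2/\eta^2\rceil$.
\end{proof}

\section{Chains on graphs of large girth}

Let $\Ga$ be a finite simple graph, not necessarily connected, and orient
its set $E$ of edges arbitrarily. A \emph{chain} is an element
$c\in\Z^E$. Its boundary $\partial c$ is an integer function on the
vertices, and the points of the support of $\partial c$ are the
\emph{terminals} of $c$. A walk $\ga$ defines a chain $[\ga]$. By a
\emph{path} we mean the chain of a walk with no repeated vertex, possibly
of length zero. If $\ga$ is shorter than the girth, then erasing
backtracks shows that $[\ga]$ is a path.

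For an integer $\la\ge1$ let $|c|_\la$ be the least number of paths of
length at most $\la$ whose sum is $c$. If $\|c\|_1$ is less than the girth,
the support of $c$ contains no cycle. By the usual decomposition of a flow,
$c$ is then a sum, without cancellation, of $\|\partial c\|_1/2$ paths
joining terminals. Subdividing them gives
\begin{equation}\label{flow}
|c|_\la\le\tfrac12\|\partial c\|_1+\|c\|_1/\la
\qquad\text{when }\|c\|_1<\operatorname{girth}(\Ga).
\end{equation}

What matters in the next statement is that $R$ is independent of $\la$.

\begin{prop}\label{chains}
For every positive integer $\rho$ and every $0<\eta<1$ there is an integer
$R$ such that, for all $\la$ and all $\Ga$ of girth greater than $R\la^2$,
$$
\Z^E\cut{W,\eta}\{c:|c|_\la\le R\},\qquad\text{where }
W=\{c:|c|_\la\le\rho\}.
$$
\end{prop}

\begin{proof}
Step 1: Elements $c$ of $W$ satisfy $\|\partial c\|_1\le2\rho$ and
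$\|c\|_1\le\rho\la$. Apply Lemma \ref{grid}, with error $\eta/12$, to
$\partial c$ with radius $2\rho$ and to $c$ with radius $\rho\la$. Keep the
chains for which neither ball is split, and group them according to the
two cells. This is a random $W$-cut. With $p=4\kappa(\eta/12)\rho^2$,
Lemma \ref{average} gives
$$
\Z^E\cut{W,\eta/2}Z=\{c:\|\partial c\|_1\le p,\ \|c\|_1\le p\la^2\}.
$$

Step 2: Assume that the girth exceeds $2p\la^2$. Call an edge
\emph{fragile} for $c\in Z$ if either
\begin{enumerate}
\item[(i)] it lies in the support of $c$ and has an endpoint within
distance $\rho\la$ of a terminal of $c$; or
\item[(ii)] it lies on a path of length at most $\rho\la$ between two
terminals of $c$.
\end{enumerate}
The chain $c$ has at most $p$ terminals and is a sum of at most $p/2$
paths. These paths are geodesics, being shorter than half the girth. Each
of them therefore has at most $2\rho\la+2$ edges with an endpoint within
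distance $\rho\la$ of a given vertex. In (ii) there is at most one path for
each pair of terminals. Altogether at most $3p^2\rho\la$ edges are fragile
for $c$.

Mark the edges independently with probability $q=\eta/(18p^2\rho\la)$. Keep
those $c\in Z$ which have no marked fragile edge, and group them according
to their restrictions to the marked edges. Each $c$ is lost with
probability at most $\eta/6$.

This is a $W$-cut. Indeed, suppose $c,c'$ are kept, $c-c'\in W$, and
$c(e)\ne c'(e)$; say $c(e)\ne0$. Decomposing $c-c'$, we find that $e$ lies
on a path of length at most $\rho\la$, each of whose ends is a terminal of
$c$ or of $c'$. If one end is a terminal of $c$, then $e$ is fragile for
$c$ by (i). Otherwise it is fragile for $c'$ by (ii). In either case $e$ is
not marked, so $c$ and $c'$ lie in the same piece.

Finally, for $c,c'\in Z$ the entries of $c-c'$ are at most $p$ in absolute
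value. So $c$ and $c'$ agree on the marked edges with probability at most
$\exp(-q\|c-c'\|_1/p)$. This is at most $\eta/6$ unless
$$
\|c-c'\|_1<p'\la,\qquad p'=18p^3\rho\,\eta^{-1}\log(6/\eta),
$$
and in that case $|c-c'|_\la\le p+p'$ by \eqref{flow}. Lemma \ref{average}
completes the proof, with $R=\lceil2p+p'\rceil$.
\end{proof}

\section{The building block}

Fix an integer $N\ge3$ and put
$$
r=N^2,\qquad \ell=N^4.
$$
Choose a finite $3$-regular graph $B$ of girth greater than $N^9$
(see \cite{ES}), with edge set $E$. Let $\Pcal\subset\Z^E$ be the set of
paths of length exactly $\ell$. Let $J=\{0,1\}^{\Pcal}$, with the Hamming
metric, and put
$$
w(j)=\sum_{P\in\Pcal}j_P\,P\in\Z^E\qquad(j\in J).
$$
For adjacent $j,j'$, the difference $w(j')-w(j)$ is a path of length
$\ell$.

Denote by $B\times J$ the disjoint union of copies of $B$ indexed by $J$.
A chain on it is a family $c=(c_j)_{j\in J}$ of chains on $B$. For a chain
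$\sig$ on $B$, let $\sig^j$ be $\sig$ placed in copy $j$. Our block is the
group
$$
A=(\Z^E)^J\oplus\Z,\qquad\text{with the distinguished element }b=(0,\ell).
$$
Let $S\subset A$ be the finite symmetric set consisting of the following
elements:
\begin{enumerate}
\item[(a)] $(\sig^j,0)$, for a path $\sig$ of length at most $r$ and
$j\in J$;
\item[(b)] $\bigl(\sig^{j'}-\sig^j,\ \langle\sig,w(j')-w(j)\rangle\bigr)$,
for a path $\sig$ of length at most $4\ell$ and adjacent $j,j'\in J$;
\item[(c)] $(0,m)$, for $|m|\le N^3$.
\end{enumerate}
Here $\langle\cdot,\cdot\rangle$ is the standard scalar product on $\Z^E$.

\begin{prop}\label{collapse}
For every measure preserving action of $A$ on a probability space and
every real $f\in L^\infty$,
$$
\|\tau_bf-f\|_2\le17\max_{x\in S}\|\tau_xf-f\|_\infty.
$$
\end{prop}

\begin{proof}
Let $\ep$ be the maximum on the right. Put $\|x\|_f=\|\tau_xf-f\|_2$, a
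symmetric subadditive function on $A$. Let $\ga=(v_0,\dots,v_{4\ell})$ be
the simple random walk on $B$ from a uniformly chosen vertex. We claim
that
\begin{equation}\label{walk}
\E\,\|([\ga]^j,0)\|_f\le4\ep\qquad\text{for every }j\in J.
\end{equation}
Fix $j$ and abbreviate $\tau_{(\sig^j,0)}$ to $\tau_\sig$. For a vertex $v$
set
$$
f_v=\inf_\omega\bigl(\tau_{[\omega]}f+\ep|\omega|/r\bigr),
$$
where $\omega$ ranges over the countably many walks starting at $v$, and
$|\omega|$ is the number of steps. Splitting $\omega$ into stretches of at
most $r$ steps gives
$\tau_{[\omega]}f\ge f-\ep\lceil|\omega|/r\rceil$. Together with the empty
walk this shows that $f-\ep\le f_v\le f$. If $e$ is the chain of a step
from $v$ to $v'$, then prefixing this step to walks from $v'$ gives
$f_v\le\tau_ef_{v'}+\ep/r$. The reverse step has chain $-e$, and hence
$$
|\tau_ef_{v'}-f_v|\le\ep/r.
$$

Consider the Hilbert space of families $(h_v)$ of $L^2$ functions, with
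the normalized counting measure on the vertices. The formula
$(\Theta h)_v=\frac13\sum_{e:v\to v'}\tau_eh_{v'}$ defines a self-adjoint
contraction. Since $1-u^t\le t(1-u)$ on $[-1,1]$, for $F=(f_v)$ and
$t=4\ell=4r^2$ we obtain
\begin{align*}
\E\,\|\tau_{[\ga]}f_{v_t}-f_{v_0}\|_2^2
&=2\langle(1-\Theta^t)F,F\rangle\\
&\le2t\langle(1-\Theta)F,F\rangle\le t\,\ep^2/r^2=4\ep^2.
\end{align*}
Replacing $f_{v_t}$ and $f_{v_0}$ by $f$ costs at most $2\ep$ in norm. This
proves \eqref{walk}.

The chain $[\ga]$ is a path. At each step of the walk the length of the
reduced path changes by $\pm1$, and it increases with conditional
probability at least $2/3$. Comparing with independent steps and using
Chebyshev's inequality, we find that $[\ga]$ is shorter than $\ell$ with
probability at most $4\ell/(\ell/3)^2\le1/2$. On the complementary event
let $P\in\Pcal$ be the initial segment of $[\ga]$. Choose $j\in J$
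uniformly and independently of $\ga$, and let $j'$ be $j$ with its
coordinate $P$ changed. Then $\langle[\ga],w(j')-w(j)\rangle=\pm\ell$, so
$$
([\ga]^{j'},0)-([\ga]^j,0)\pm b\in S.
$$
Consequently
$\|b\|_f\le\ep+\|([\ga]^j,0)\|_f+\|([\ga]^{j'},0)\|_f$ on this event. Given
$\ga$, both $j$ and $j'$ are uniform on $J$. Integrating over the event and
using \eqref{walk}, we conclude that $\|b\|_f\le\ep+2\cdot8\ep$.
\end{proof}

The next proposition shows that, for large $N$, nothing of the kind holds
with the $L^2$ norm on the right.

\begin{prop}\label{characters}
Let $0<\theta\le1$ and $|t|\le\theta N^{-3}$. There is a random character
$\chi$ of $A$, depending measurably on $t$, such that
$\chi(0,m)=e^{itm}$ for all $m$, and for every positive integer $R$
$$
\E\,|\chi(x)-1|\le2R\sqrt\theta\qquad(x\in RS).
$$
\end{prop}

\begin{proof}
Let $M\subset E$ contain each edge independently with probability
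$q=\theta/r$, and put
$$
\chi(c,m)=\exp\Bigl(it\Bigl(m-\frac1q\sum_{j\in J}\sum_{e\in M}
c_j(e)\,w(j)(e)\Bigr)\Bigr).
$$
It suffices to treat $R=1$. On an element of type (a), $\chi=1$ unless $M$
meets the path, so the expectation is at most $2qr=2\theta$. On an element
of type (b), with $P=w(j')-w(j)$, the exponent is
$$
it\sum_e\sig(e)P(e)\bigl(1-q^{-1}\mathbf 1_M(e)\bigr).
$$
The sum has at most $\ell$ nonzero terms. They are independent and
centered, with variance at most $1/q$. So the expectation is at most
$|t|\sqrt{\ell/q}\le\sqrt\theta$. For type (c) it is at most
$|t|N^3\le\theta$.
\end{proof}

\begin{cor}\label{holonomy}
If $(0,m)\in RS$, then $|m|\le5R^2N^3$.
\end{cor}

\begin{proof}
Take $\theta=1/(4R^2)$. Then $|e^{itm}-1|\le1$ for all
$|t|\le\theta N^{-3}$, which forces $|m|\theta N^{-3}\le\pi/3$.
\end{proof}

\section{The quotient of the block}

Let $Q=A/\Z b=(\Z^E)^J\oplus\Z/\ell$, let $\bar S$ be the image of $S$, and
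let $C=\{0\}\oplus\Z/\ell$. For a chain $c$ on $B\times J$ put
$J(c)=\{j:c_j\ne0\}$, so that $J(c)$ has at most $|c|_{4\ell}$ elements. If
$\Pi$ is a partition of $J$, let $c^\Pi$ be the chain on $B\times\Pi$
obtained by summing the $c_j$ over each cell.

\begin{lem}\label{regroup}
Suppose that each cell of $\Pi$ meets $J(c)$ in a set of diameter at most
$D$, and that $D|c|_{4\ell}+|c^\Pi|_r\le R$. Then $(c,m)\in RS$ for some
$m$.
\end{lem}

\begin{proof}
In each cell which meets $J(c)$ choose a base point in $J(c)$. Write $c$ as
a sum of $|c|_{4\ell}$ paths of length at most $4\ell$, all in copies
indexed by $J(c)$. Each path can be transferred to the base point of its
cell by subtracting the chain coordinates of at most $D$ elements of type
(b). What remains is $c^\Pi$, placed at the base points. This is the chain
coordinate of a sum of $|c^\Pi|_r$ elements of type (a).
\end{proof}

In the next two propositions $R$ does not depend on $N$.

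\begin{prop}\label{blockcut}
For every positive integer $\rho$ and every $0<\eta<1$ there is $R$ such
that $Q\cut{\rho\bar S,\eta}R\bar S$ for all large $N$.
\end{prop}

\begin{proof}
We write $x=(c,m)$, $x'=(c',m')$ for elements of $Q$.

Step 1: Elements of $\rho\bar S$ satisfy $|c|_{4\ell}\le2\rho$. Apply
Proposition \ref{chains} to $B\times J$ with $\la=4\ell$, and pull the cuts
back to $Q$. The condition on the girth holds for large $N$. We obtain
$R_1$ such that
$$
Q\cut{\rho\bar S,\eta/3}Z_1=\{x:|c|_{4\ell}\le R_1\}.
$$

Step 2: Let $\nu$ be carried by $Z_1$. Let $\Pi$ be the random partition of
$J\subset\Z^{\Pcal}$ from Lemma \ref{grid}, with radius $\rho$ and error
$\eta'=\eta/(30R_1^2)$, and put $D=\kappa(\eta')\rho^2$. Call $x\in Z_1$
\emph{regular} if the ball of radius $\rho$ about each point of $J(c)$ lies
in a single cell. Call a pair $(x,x')$ \emph{bad} if some cell contains two
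points of $J(c)\cup J(c')$ at distance greater than $D$. A given point is
irregular with probability at most $R_1\eta'$, and a given pair is bad with
probability at most $2R_1^2\eta'$. So we can fix $\Pi$ with
\begin{equation}\label{choice}
\nu(\text{irregular points})+2(\nu\times\nu)(\text{bad pairs})\le\eta/6.
\end{equation}

We claim that if $x,x'$ are regular and $x-x'\in\rho\bar S$, then
$|c^\Pi-c'^{\,\Pi}|_r\le\rho$. Write $x-x'$ as a sum of $\rho$ generators,
and join $j$ to $j'$ whenever one of those of type (b) involves this pair.
The components of the resulting graph on $J$ have diameter at most $\rho$,
and each generator of type (a) or (b) lives over one component. Over a
component which misses $J(c)\cup J(c')$ the chain coordinates of the
generators add up to zero, so we may omit them. Every other component lies
in a single cell, by regularity. The remaining generators of type (b)
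therefore vanish under $c\mapsto c^\Pi$, and the claim follows.

Now push the restriction of $\nu$ to the regular points forward by
$x\mapsto c^\Pi$. Apply Proposition \ref{chains} on $B\times\Pi$, with
$\la=r$ and waste $\eta/6$, and call the resulting constant $R_2$. By the
claim, the cut pulls back to a $\rho\bar S$-cut of the regular points. If
it has a heavy piece $Y$, choose $z\in Y$ such that the points forming a
bad pair with $z$ have mass at most $2(\nu\times\nu)(\text{bad pairs})$,
and remove them. For each remaining $x\in Y$, Lemma \ref{regroup} applies
to the chain coordinate of $x-z$, with $R_3=2DR_1+2R_2$. In view of
\eqref{choice} we have proved
$$
Z_1\cut{\rho\bar S,\eta/3}Z_2=R_3\bar S+C.
$$

Step 3: Let $\nu$ be carried by $Z_2$. For each chain $c$ which occurs in
$Z_2$, fix $y(c)\in R_3\bar S$ with chain coordinate $c$, and put
$\phi(x)=x-y(c)\in C$. If $x-x'\in\rho\bar S$, then
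$\phi(x)-\phi(x')\in(2R_3+\rho)\bar S$. By Corollary \ref{holonomy}, the
points $\phi(x)$ and $\phi(x')$ are then at distance at most
$$
\Delta=5(2R_3+\rho)^2N^3
$$
on the cycle $\Z/\ell$. For large $N$ the integer
$h=\lfloor\eta\ell/(3\Delta)\rfloor$ is positive. Place $h$ points on the
cycle with gaps at most $\lceil\ell/h\rceil$, and remove $\Delta$
consecutive residues starting at each of them. After a suitable rotation,
the removed set has $\phi_*\nu$-mass at most $h\Delta/\ell\le\eta/3$. The
remaining arcs are at distance greater than $\Delta$ from each other, so
their preimages form a $\rho\bar S$-cut. Each arc has at most
$\ell/h\le6\Delta/\eta$ points. Using generators of type (c), we see that
each piece lies in a translate of $R\bar S$, where
$R=R_3+\lceil30(2R_3+\rho)^2/\eta\rceil$.
\end{proof}

All positive definite functions below take the value $1$ at $0$.

\begin{prop}\label{blockpd}
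For every positive integer $\rho$ and every $0<\delta<1$ there is $R$ such
that, for all large $N$, some positive definite function $\varphi$ on $Q$
satisfies $|1-\varphi|\le\delta$ on $\rho\bar S$ and $|\varphi|\le1/2$
outside $R\bar S$.
\end{prop}

\begin{proof}
Put $\al=\delta/(14\rho)$. Let $\Pi$ be the random partition of $J$ from
Lemma \ref{grid}, with radius $1$ and error $\al^2/3$. Put
$D=\kappa(\al^2/3)$ and $R_1=\lceil(D+3)/\al\rceil$, and choose $\theta>0$
with $2\sqrt\theta\le\min(\al,1/(4R_1))$. Let $t=2\pi k/\ell$, where $k$ is
uniform among the integers with $|k|\le k_0=\lfloor\theta N/(2\pi)\rfloor$.
Given $t$, let $\chi$ be as in Proposition \ref{characters}. Then
$\chi(b)=1$, so $\chi$ is a character of $Q$. For $x=(c,m)$ define
\begin{align*}
\varphi_1(x)&=\exp\bigl(-\al\|\partial c\|_1-\al\|c\|_1/\ell\bigr),\\
\varphi_2(x)&=\E\exp\bigl(-\al\|c^\Pi\|_1/r\bigr),\\
\varphi_3(x)&=\E\,\chi(x).
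\end{align*}
These functions are positive definite, and so is their product $\varphi$.

On $\bar S$ we have $\|\partial c\|_1\le4$ and $\|c\|_1\le8\ell$. We also
have $\E\min(1,\al\|c^\Pi\|_1/r)\le\al$ there, since $c^\Pi$ vanishes with
probability at least $1-\al^2/3$ for an element of type (b). By
subadditivity, $|1-\varphi|\le12\al\rho+\al\rho+\al\rho=\delta$ on
$\rho\bar S$.

Suppose $|\varphi(x)|>1/2$, so that each factor exceeds $1/2$ in modulus.
From $\varphi_1$ we get $\|\partial c\|_1+\|c\|_1/\ell<1/\al$. For large
$N$, \eqref{flow} then gives $|c|_{4\ell}\le1/\al$. From $\varphi_2$ we get
that, with probability greater than $1/3$, the exponential is at least
$1/4$, and hence $\|c^\Pi\|_1\le2r/\al$. With probability at least $5/6$,
every cell meets $J(c)$ in a set of diameter at most $D$. Fix an outcome
$\Pi$ with both properties. Since
$\|\partial c^\Pi\|_1\le\|\partial c\|_1$, \eqref{flow} gives
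$|c^\Pi|_r\le3/\al$. By Lemma \ref{regroup},
$$
x=y+(0,m'),\qquad y\in R_1\bar S,\quad|m'|\le\ell/2.
$$
Now $\E|\chi(y)-1|\le1/4$, so $|\varphi_3(x)|>1/2$ implies
$|\E\,e^{itm'}|>1/4$. On the other hand, for $m'\ne0$,
$$
|\E\,e^{itm'}|\le\frac1{(2k_0+1)|\sin(\pi m'/\ell)|}
\le\frac{\pi N^3}{\theta|m'|}.
$$
Thus $|m'|<4\pi N^3/\theta$, and $x\in R\bar S$ with
$R=R_1+\lceil4\pi/\theta\rceil$.
\end{proof}

\section{The embedding theorem}

We use a sequence of blocks with parameters $N_n$, and write
$A_n,S_n,b_n,\ell_n,Q_n$ for the associated objects. For each $n\ge1$ choose
integers
$$
1=\rho_{n,n}<\rho_{n,n-1}<\dots<\rho_{n,0},
$$
in this order, and then choose $N_n$ so large that the following hold for
$1\le k\le n$.
\begin{enumerate}
\item[(B1)] $\rho_{n,k-1}\ge2\rho_{n,k}$, and $N_n\ge\ell_{n-1}$ if $n>1$.
\item[(B2)] $Q_n\cut{\rho_{n,k}\bar S_n,\,2^{-n}}\rho_{n,k-1}\bar S_n$.
\item[(B3)] There is a positive definite $\varphi_{n,k}$ on $Q_n$ with
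$|1-\varphi_{n,k}|\le4^{-n}$ on $\rho_{n,k}\bar S_n$ and
$|\varphi_{n,k}|\le1/2$ outside $\rho_{n,k-1}\bar S_n$.
\item[(B4)] $(3\rho_{n,0})S_n\cap\Z b_n=\{0\}$.
\item[(B5)] For each $\zeta$ on the unit circle there is a random character
$\chi$ of $A_n$, depending measurably on $\zeta$, with $\chi(b_n)=\zeta$
and $\E|\chi(x)-1|\le4^{-n}$ for $x\in\rho_{n,0}S_n$.
\end{enumerate}
Conditions (B2) and (B3) come from Propositions \ref{blockcut} and
\ref{blockpd}, and (B4) from Corollary \ref{holonomy}. For (B5) use
Proposition \ref{characters} with $\theta=\pi/N_n$ and
$t=\ell_n^{-1}\arg\zeta$, where $|\arg\zeta|\le\pi$.

Let $H$ be an abelian Polish group and $K_0$ a countable dense subgroup.
Let $(O_k)_{k\ge1}$ be a basis of symmetric neighborhoods of $0$ in $K_0$
with $O_{k+1}+O_{k+1}\subset O_k$. Define
$$
K_n=(K_{n-1}\oplus A_n)/\Z(b_n-a_n),\qquad K=\bigcup_nK_n,
$$
where $a_n\in K_{n-1}$ will be specified in a moment. As $b_n$ has infinite
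order, $K_{n-1}$ is a subgroup of $K_n$, and there is a quotient map
$\pi_n:K_n\to Q_n$ with kernel $K_{n-1}$. We keep the same names for the
images in $K$ of elements and subsets of $A_n$. Thus $b_n=a_n$ in $K$, and
by (B4)
\begin{equation}\label{lift}
(3\rho_{n,0})S_n\cap K_{n-1}=\{0\}.
\end{equation}

Put $s_n=(0,1)\in S_n$, so that $\ell_ns_n=a_n$. Let $g_0=0$ and
$g_i=s_3+s_6+\dots+s_{3i}$. By the usual bookkeeping, choose in the course
of the construction elements $y_i\in K_{3i-3}$ so that each element of $K$
is chosen infinitely often, and set
\begin{equation}\label{targets}
a_{3i-2}=y_i,\qquad a_{3i-1}=-\ell_{3i-1}y_i,\qquad
a_{3i}=y_i-\ell_{3i}g_{i-1}.
\end{equation}

For $k\ge1$ let
$$
U_k=O_k+\sum_{n\ge k}\rho_{n,k}S_n,
$$
where only finitely many summands of an element may be nonzero. These sets
are symmetric, and $U_{k+1}+U_{k+1}\subset U_k$. Applying \eqref{lift} to
the last nonzero summand, we obtain
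\begin{equation}\label{peel}
U_k\cap K_n=O_k+\sum_{k\le m\le n}\rho_{m,k}S_m.
\end{equation}
Hence the $U_k$ form a basis at $0$ for a Hausdorff metrizable group
topology on $K$, which induces the given topology on $K_0$. Let $G$ be the
completion of $K$. It is Polish, and the closure of $K_0$ in it is $H$.

\begin{proof}[Proof of Theorem \ref{embed}]
1. \ For $m>3i$, both $s_m$ and $\ell_{3i}s_m$ belong to $S_m$, by (B1). So
$g_i$ converges to some $g\in G$, and $\ell_{3i}(g-g_i)$ lies in the
closure of $U_{3i+1}$. By \eqref{targets}, $\ell_{3i}g_i=y_i$. Therefore
the multiples of $g$ are dense, and $G$ is monothetic. Also by
\eqref{targets}, $y_i+s_{3i-1}$ has finite order. Since $s_n\to0$, the
torsion elements of $K$ are dense.

\smallskip
2. \ Let $G$ act on a probability space and let $f$ be a real
$G$-continuous function. Each $y\in K$ equals $b_n$ for infinitely many
$n$, and $S_n\subset U_n$. For these $n$, Proposition \ref{collapse} gives
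$$
\|\tau_yf-f\|_2\le17\sup_{x\in U_n}\|\tau_xf-f\|_\infty,
$$
and the right side tends to $0$. So $f$ is invariant under $K$, and hence
under $G$. If the action is ergodic then $f$ is constant, and Theorem
\ref{criterion} shows that the action is whirly.

Now let $G$ act continuously on a nonempty compact space. Being abelian, it
preserves a Radon probability measure. All continuous functions are
$G$-continuous, so they are invariant on the support of this measure. The
support therefore consists of fixed points, and $G$ is extremely amenable.

\smallskip
3. \ We first explain how to extend a positive definite function $\psi$
from $K_n$ to $K$. By Bochner's theorem, $\psi=\E\chi$ for a random
character $\chi$ of the discrete group $K_n$. Extend $\chi$ successively
from $K_{m-1}$ to $K_m$, for $m>n$, by (B5) with $\zeta=\chi(a_m)$. The
expectation $\hat\psi$ of the resulting character is positive definite on
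$K$. For every finite set $F$ of integers greater than $n$ it satisfies
\begin{equation}\label{extension}
|\hat\psi(x+u)-\hat\psi(x)|\le\sum_{m\in F}4^{-m}
\qquad\Bigl(x\in K,\ u\in\sum_{m\in F}\rho_{m,0}S_m\Bigr).
\end{equation}

Assume that $H$ is unitarily representable and fix $k\ge1$. There are a
continuous positive definite function $\psi'$ on $K_0$ and $\ep>0$ such
that $1-\operatorname{Re}\psi'\ge\ep$ outside $O_k$. Define $\psi_k$ on
$K_k$ to be $\exp(-(1-\operatorname{Re}\psi')/\ep)$ on $K_0$ and zero
elsewhere. It is positive definite, and at most $1/2$ outside $O_k$. For
$n>k$ put $\psi_n=\varphi_{n,k+1}\circ\pi_n$, and let
$$
\Phi_k=\prod_{n\ge k}\hat\psi_n.
$$
Since $\psi_n=1$ on $K_{n-1}$ for $n>k$, at each point only finitely many
factors differ from $1$. Thus $\Phi_k$ is positive definite on $K$.

Let $M>k$ and $u=o+\sum_{m\ge M}u_m\in U_M$, where $o\in O_M$ and
$u_m\in\rho_{m,M}S_m$. In $\hat\psi_n(u)$, remove the summands with $m>n$
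by \eqref{extension}. What is left is $\psi_k(o)$ if $n=k$, and $1$ if
$k<n<M$. If $n\ge M$, it is within $4^{-n}$ of $1$ by (B3). Summing over
$n$,
$$
|1-\Phi_k(u)|\le|1-\psi_k(o)|+\sum_{m\ge M}m4^{-m}.
$$
So $\Phi_k$ is continuous at $0$, and it extends to a continuous positive
definite function on $G$.

Next let $x\in K\setminus U_k$, say $x\in K_n$ with $n\ge k$. If $n>k$ and
$\pi_n(x)\in\rho_{n,k}\bar S_n$, subtract an element of $\rho_{n,k}S_n$ so
as to land in $K_{n-1}$, and repeat. When the process stops, at a level
which we again call $n$, we have $x=x'+u$ with $x'\in K_n$ and
$u\in\sum_{m>n}\rho_{m,k}S_m$. Either $n>k$ and
$\pi_n(x')\notin\rho_{n,k}\bar S_n$, or $n=k$ and $x'\notin O_k$. In both
cases $|\psi_n(x')|\le1/2$, and \eqref{extension} gives
$|\Phi_k(x)|\le|\hat\psi_n(x)|<3/4$.

It follows that the open set $\{|\Phi_k|>3/4\}\subset G$ is contained in
the closure of $U_k$. These closures form a basis at $0$. So the direct sum
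of the cyclic representations associated with the $\Phi_k$ is a topological
embedding of $G$ into the unitary group of a separable Hilbert space.

\smallskip
4. \ Assume that $H$ has no concentration and fix $k\ge1$. By Lemma
\ref{equiv} there is $k'>k$ with $K_0\cut{O_{k'},\,2^{-k}}O_k$. Put
$W=U_{k'}$. We show by induction on $n\ge k$ that
\begin{equation}\label{induction}
K_n\cut{W,\,\eta_n}O_k+\sum_{k<m\le n}\rho_{m,k}S_m,
\qquad\eta_n=\sum_{m=k}^n2^{-m}.
\end{equation}
By \eqref{peel}, $W\cap K_k=O_{k'}$. So the cosets of $K_0$ in $K_k$ are
$W$-separated, and the case $n=k$ follows by cutting the heavy coset, if
there is one.

Let $n>k$ and let $\nu$ be carried by $K_n$. By \eqref{peel},
$\pi_n(W\cap K_n)\subset\rho_{n,k+1}\bar S_n$. Hence the cut of
$(\pi_n)_*\nu$ given by (B2) pulls back to a $W$-cut of waste at most
$2^{-n}$. If it has no heavy piece we are done. Otherwise, after a
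translation, its heavy piece $Y$ satisfies
$\pi_n(Y)\subset\rho_{n,k}\bar S_n$. For $x\in Y$ choose
$\iota(x)\in\rho_{n,k}S_n$ with $\pi_n(\iota(x))=\pi_n(x)$, and put
$\phi(x)=x-\iota(x)\in K_{n-1}$.

Suppose $x,x'\in Y$ and $x-x'\in W$. By \eqref{peel}, $x-x'=u+u'$ with
$u\in\rho_{n,k+1}S_n$ and $u'\in W\cap K_{n-1}$. The element
$\iota(x)-\iota(x')-u$ lies in $(3\rho_{n,0})S_n\cap K_{n-1}$, so it
vanishes by \eqref{lift}. Thus $\phi(x)-\phi(x')=u'\in W$. Consequently
$\phi$ pulls $W$-cuts back to $W$-cuts of $Y$. Applying the induction
hypothesis to $\phi_*(\nu|_Y)$ proves \eqref{induction}.

Every finite measure on $K$ is carried by some $K_n$, up to an arbitrarily
small mass. Therefore $K\cut{W,\,2^{2-k}}U_k$. As $k$ is arbitrary, Lemma
\ref{equiv} shows that $K$ has no concentration, and the same is true of
its completion $G$.
\end{proof}

\section{A single transformation}

We need two standard facts about Gaussian actions; see
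\cite[Appendix E and Theorem 2.38]{KL}, or the summary in
\cite[Section 3]{HS}. For a nonzero separable real Hilbert space $\Hcal$,
the Gaussian construction is a topological embedding of the orthogonal
group $O(\Hcal)$ into $\Aut(X,\mu)$, with $(X,\mu)$ a nonatomic Lebesgue
space. If an orthogonal representation has no nonzero finite dimensional
invariant subspace, then its Gaussian action is weakly mixing.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{embed} with $H=\Z$. The resulting group $G$ is
nontrivial, whirly and extremely amenable, and it has no concentration. It
has a countable dense torsion subgroup which, being abelian, is an
increasing union of finite subgroups.

The group $G$ embeds topologically into some $O(\Hcal)$, and it still does
so after we remove the subspace of fixed vectors. An extremely amenable
group has no nontrivial continuous character. Since $G$ is abelian, the
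representation now has no nonzero finite dimensional invariant subspace.
Its Gaussian action is therefore weakly mixing and embeds $G$ into
$\Aut(X,\mu)$. The image is closed because $G$ is Polish. Let $T$ be the
image of a topological generator, so that $\La(T)$ is isomorphic to $G$. A
function invariant under $T\times T$ is invariant under the diagonal action
of $G$, and hence constant. So $T$ is weakly mixing.
\end{proof}

\bigskip

\noindent{\bf Problems:}

1. Is there a nontrivial closed subgroup of $\Aut(X,\mu)$ of exponent two
which is whirly and has no concentration? The block of Section four uses a
root of $b$ of high order.

2. The neighborhoods $U_k$ are governed by different radii for different
$k$. Does the converse of Theorem \ref{pestov} hold for abelian Polish
groups whose topology is given by one invariant geodesic metric?

\end{document}
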